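\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{Taut foliations from twisted bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Santoro's diagrammatic criterion for a knot to be persistently foliar. A knot satisfying the criterion bounds a disc with twisted bands. Adding one disc for each band gives a branched surface that can be foliated by hand, and an explicit $1$-form on a collar of the boundary then yields every non-meridional slope. The proof needs no auxiliary link, no theory of laminar branched surfaces, and no separate treatment of small diagrams.
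\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We call a foliation of a compact $3$-manifold by surfaces \emph{taut} if each leaf is crossed by a smooth simple closed curve transverse to the foliation. Foliations are of class $C^{\infty,0}$: they have smooth leaves and a continuous tangent plane field. The $L$-space conjecture \cite{BGW,Juh} predicts that an irreducible rational homology sphere has a coorientable taut foliation exactly when it is not an $L$-space. The following notion of Delman and Roberts addresses all surgeries on a knot at once.

\begin{defn}[\cite{DR20,DR21}]
A knot $K\subset S^3$ with exterior $M$ is \emph{persistently foliar} if every non-meridional slope, rational or not, is the slope of a linear foliation of $\partial M$ that extends to a coorientable taut foliation of $M$ transverse to $\partial M$.
\end{defn}

Santoro \cite{San} showed that this property can often be read off a diagram $D$. A \emph{twist region} of $D$ is a maximal chain of bigons placed end to end, or a crossing that lies on no bigon. As in \cite{San}, twist regions are assumed to be alternating. Suppose that there are at least two of them, and enclose them in disjoint rectangles. In each rectangle the two strands run from the corners of one \emph{end} to the corners of the opposite end; the other two sides are the \emph{flanks}. Shrinking the rectangles to points turns $D$ into a $4$-valent graph, whose regions we colour green and red in checkerboard fashion. The two regions along the flanks of a rectangle have the same colour. Join them by an edge, whose \emph{weight} is the number of crossings in the rectangle. This defines Santoro's graphs $\cG_g$ and $\cG_r$, with the green and the red regions as their respective vertices.

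\begin{teo}[Santoro \cite{San}]\label{thm:main}
Let $D$ be a diagram of a knot $K\subset S^3$ with at least two twist regions. Suppose that
\begin{itemize}
\item every weight of $\cG_g$ and $\cG_r$ is at least $2$, and some weight is at least $3$;
\item both $\cG_g$ and $\cG_r$ are connected.
\end{itemize}
Then $K$ is persistently foliar, and so each non-trivial surgery on $K$ carries a coorientable taut foliation.
\end{teo}

We refer to \cite{San} for applications to arborescent knots and closed braids, and to \cite{SZ} for a diagrammatic criterion for links.

The proof in \cite{San} constructs a branched surface in the exterior of a fully augmented link and computes the slopes realised on each crossing circle. It obtains a lamination from Li's theorems on laminar branched surfaces \cite{Li02,Li03}, and a foliation from an extension theorem of Delman and Roberts \cite{DR20}. Diagrams with two twist regions are handled separately, in part by \cite{DR21}. The purpose of this paper is to give a proof that uses none of these steps. We work in the exterior of $K$ and write the foliation down. Only textbook results are assumed, such as the theorems of Alexander and of Poincar\'e--Bendixson.

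\subsection*{Relation to earlier work}
Branched surfaces made of a Seifert surface and decomposing discs go back to Gabai \cite{Gab87}. Roberts \cite{Rob} and Delman--Roberts \cite{DR20,DR21} used the meridians that such discs create on the boundary torus to realise all non-meridional slopes. The closest construction to ours is that of \cite{DR20}, which treats minimal genus Seifert surfaces with a plumbed band of $2m\geq4$ half-twists. Gabai \cite[Corollary~3.1]{Gab92} showed that Reeb annuli on the boundary can be traded for any other rational slope; see also Lyu's account \cite{Lyu}. Proposition~\ref{prop:collar} is a special case of that principle, in which a formula is available and irrational slopes are included. From \cite{San} we borrow three ideas: the graphs divide the sphere into two discs, a product ball is recognised by connectedness of $R_\pm$, and two twist regions should be singled out, one of weight at least $3$.

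Two ingredients make the proof short. The first is a rule for orienting the pieces of a twisted band, which ignores the parity of the twisting and so applies to non-orientable spanning surfaces. The second is that the resulting branched surface is foliated by gluing boxes with arbitrary maps, and this freedom lets us prescribe the closed leaves on the boundary.

\subsection*{Outline of the proof and structure of the paper}
Section~\ref{sec:background} reduces the problem to finding one taut foliation of $M$ whose closed boundary leaves are hyperbolic meridians, half of them oriented each way. Section~\ref{sec:example} studies the example of a single twisted band. In Section~\ref{sec:main} we insert this example at each twist region and prove Theorem~\ref{thm:main}. Each band supplies an oriented meridian, and a band with at least three half-twists supplies one with whichever orientation we wish.

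\section{Background on branched surfaces and boundary foliations}\label{sec:background}

In this section $M$ is the exterior of a knot $K\subset S^3$.

\subsection{Branched surfaces}\label{sub:branched}
We use the standard language of branched surfaces \cite{FO}. Suppose that three oriented sheets of a $2$-complex meet along an arc $e$. Two of them \emph{match} if they induce opposite orientations on $e$. If some two match, then exactly one sheet, the \emph{large} one, matches both of the others. We smooth the complex so that the two \emph{small} sheets merge into the large one. The corner between the small sheets becomes a cusp, and the two corners between matching sheets become smooth. Doing this along every such arc gives a cooriented branched surface $B$. Each sheet has a positive and a negative \emph{face}, and a smooth corner joins faces of the same sign.

The fibred neighbourhood $N_B$ is obtained by thickening the sheets with interval fibres. Along $e$, the fibres of the small sheets are glued to disjoint subintervals at the two ends of the fibre of the large sheet. The gap between them sweeps out a rectangle of the \emph{vertical boundary}. The positive and negative faces form the two parts $R_+$ and $R_-$ of the \emph{horizontal boundary}. For us the branch locus will be a non-empty union of properly embedded arcs.

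Suppose that the exterior $X$ of $N_B$ in $M$ is a ball, and that the train track $\partial B$ cuts $\partial M$ into bigons. The bigons and the vertical rectangles then form annuli in $\partial X$ that separate $R_+$ from $R_-$. If $R_+$ and $R_-$ are connected, there is only one annulus. In that case $X=\DD^2\times[0,1]$ with horizontal boundary $\DD^2\times\{0,1\}$, and we call $X$ a \emph{product ball}.

\begin{lemma}\label{lem:fill}
If $X$ is a product ball, then every smooth foliation of $N_B$ transverse to the fibres and tangent to $R_\pm$ extends, by discs in $X$, to a smooth cooriented taut foliation of $M$ transverse to $\partial M$.
\end{lemma}

\begin{proof}
The set $X\cap N_B$ consists of the two discs $R_\pm$ and of disjoint vertical rectangles, each foliated by parallel arcs. Near this set the foliation is therefore given by the levels of a function, which we may take as the coordinate $t$ of $X=\DD^2\times[0,1]$. Fill $X$ with the discs $\DD^2\times\{t\}$. Every leaf meets a fibre of $N_B$. This fibre has one end on $R_+$ and one on $R_-$, so it closes up through $X$ to a transversal.
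\end{proof}

\subsection{Boundary foliations and slopes}
A cooriented foliation $\cF$ transverse to $\partial M$ induces an oriented foliation $\partial\cF$ of $\partial M$. A smooth oriented foliation of a torus is \emph{hyperbolic} if it has finitely many closed leaves, at least one, and the holonomy of each has derivative different from $1$. Each closed leaf is then attracting or repelling. By the Poincar\'e--Bendixson theorem, every other leaf spirals from a repelling closed leaf to an adjacent attracting one. Thus the two types alternate, and \emph{the number of closed leaves is even}. The foliation is \emph{balanced} if each of the two orientations occurs on half of the closed leaves.

The next lemma is a form of the classical classification of these foliations (compare \cite{Kne}). We prove it in order to keep track of regularity.

\begin{lemma}\label{lem:interpolate}
Let $\cH_0,\cH_1$ be hyperbolic foliations of a torus $T$ with the same closed leaves, each having the same orientation and type in both. Then $T\times[0,1]$ has a $C^{\infty,0}$ foliation homeomorphic to $\cH_0\times[0,1]$ that agrees with $\cH_i\times[0,1]$ near $T\times\{i\}$, for $i=0,1$.
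\end{lemma}

\begin{proof}
Take coordinates $(x,y)\in(\R/\Z)^2$ in which the closed leaves are circles $y=\mathrm{const}$. On an open annulus $U$ between consecutive closed leaves, both foliations are diffeomorphic to the foliation of $S^1\times\R$ by lines. So an orientation-preserving diffeomorphism $\varphi$ of $U$ takes $\cH_0$ to $\cH_1$, as oriented foliations. Near each end of $U$ the leaves of both wind monotonically in the same $x$-direction. After sliding along leaves, $\varphi$ therefore preserves $x$ near the ends. Write $\varphi=\psi\circ\eta$, where $\psi(x,y)=(x,\psi_x(y))$ and $\eta$ has compact support. Sliding one more turn at one end changes $\eta$ by a Dehn twist, so we may assume that there is a compactly supported isotopy $\eta_t$ from the identity to $\eta$. Put
\[
\varphi_t=\psi^t\circ\eta_t,\qquad \psi^t(x,y)=\bigl(x,(1-t)y+t\psi_x(y)\bigr).
\]
Do this on every $U$, and let $\varphi_t$ fix the closed leaves. The surfaces $\bigcup_t\varphi_t(\lambda)\times\{t\}$, with $\lambda$ a leaf of $\cH_0$, form a foliation that is smooth away from the closed leaves. Near a closed leaf they are graphs $y=(1-t)y_0(x)+ty_1(x)$, where $y=y_i(x)$ is a leaf of $\cH_i$. Both partial derivatives tend to $0$ at the closed leaf, so the tangent planes are continuous. Finally, make the isotopy stationary near $t=0,1$.
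\end{proof}

\begin{prop}\label{prop:collar}
Let $\cF$ be a smooth cooriented taut foliation of $M$ transverse to $\partial M$. If $\partial\cF$ is hyperbolic and balanced, and its closed leaves are meridians, then $K$ is persistently foliar.
\end{prop}

\begin{proof}
Take coordinates $(x,y)\in(\R/\Z)^2$ on $\partial M$ in which the closed leaves are the circles $y=y_k$. The non-meridional slopes are those of the forms $\theta=dx-s\,dy$, with $s\in\R$. Fix $s$.

Let $P=\R/\Z\times[0,1]$, with coordinates $(y,t)$. Join the points $(y_k,0)$ in pairs by disjoint properly embedded arcs in $P$, so that paired leaves have opposite orientations. This is possible because $\partial\cF$ is balanced: pair two neighbours with opposite orientations, discard them, and repeat. Give the regions between the arcs alternating signs. Let $f\colon P\to\R$ be a smooth function equal to these signs outside thin disjoint strips around the arcs, vanishing exactly on the arcs, and with $df\neq0$ there. On $\partial M\times[0,1]=\R/\Z\times P$ define
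\[
\omega=f\,\theta+\sigma\,df,
\]
where $\sigma=\pm1$ is a constant on each strip, to be chosen. This form is smooth and nowhere zero. Since $d\omega=df\wedge\theta$, we have $\omega\wedge d\omega=0$, so $\omega$ defines a cooriented foliation. On $t=1$ it induces the linear foliation $\ker\theta$.

Every leaf meets $t=0$. Indeed, the annuli over the arcs are leaves. Over a component of $\{f\neq0\}$ the foliation is transverse to the $x$-circles, so each leaf there projects onto the whole component, and every component meets $t=0$.

On $t=0$ the induced foliation is directed by the nowhere zero vector field
\[
(sf-\sigma f_y)\,\partial_x+f\,\partial_y .
\]
It is hyperbolic, with closed leaves $y=y_k$. Such a leaf is attracting when $f_y<0$, and its direction is $-\sigma f_y\,\partial_x$. Replacing $f$ by $-f$ if necessary, the types agree with those in $\partial\cF$. Since $f_y$ has opposite signs at the two ends of an arc, we can choose $\sigma$ on each strip so that the orientations agree too.

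Attach to $M$ the collar given by Lemma~\ref{lem:interpolate}, followed by the collar foliated by $\omega$. We obtain a cooriented foliation of a copy of $M$, transverse to the boundary and inducing $\ker\theta$ on it. Each leaf contains a leaf of $\cF$, and so meets a closed transversal.
\end{proof}

\section{An example: one twisted band}\label{sec:example}

Let $V\subset S^3$ be an unknotted solid torus. Let $A\subset V$ be a closed band that meets each meridian disc in a diameter, the diameter making $a\geq2$ half-turns in one direction. Let $E$ be a meridian disc of the complementary solid torus. The longitude $\partial E$ is cut by $\partial A$ into $a$ arcs, each running from one edge of the band to the other.

Flatten $V$ onto $A$ and pass to the exterior of the link $\partial A$, keeping the names $A$ and $E$. Then $\partial E$ becomes a cycle of arcs
\[
e_0,\ m_1,\ e_1,\ m_2,\ \dots,\ e_{a-1},\ m_a,\ e_a=e_0,
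\]
as in Figure~\ref{fig:band}. The $e_j$ are disjoint arcs across $A$, and $m_j$ goes around the link from one face of $A$ to the other. The $e_j$ cut $A$ into rectangles $b_1,\dots,b_a$, with $b_j$ between $e_{j-1}$ and $e_j$. Let $\ell_j$ be the side of $b_j$ that joins the endpoints of $m_j$. The curves
\[
\mu_j=m_j\cup\ell_j
\]
are disjoint meridians, and
\begin{equation}\label{eq:faces}
\text{$E$ lands on opposite faces of $b_j$ along $e_{j-1}$ and along $e_j$.}\tag{$*$}
\end{equation}
In the usual diagram of $\partial A$ as a closed $2$-braid, the $b_j$ are the bigons, $E$ is the central region, and the $e_j$ are the crossing arcs.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\fill[gray!15] (0,0) rectangle (7.5,1.4);
\draw (0,0)--(7.5,0);
\draw (0,1.4)--(7.5,1.4);
\draw[line width=1.8pt] (0,0)--(2.5,0);
\draw[line width=1.8pt] (2.5,1.4)--(5,1.4);
\draw[line width=1.8pt] (5,0)--(7.5,0);
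\draw[blue,thick,->] (0,1.4)--(0,0);
\draw[blue,thick,dashed,->] (2.5,0)--(2.5,1.4);
\draw[blue,thick,->] (5,1.4)--(5,0);
\draw[blue,thick,dashed,->] (7.5,0)--(7.5,1.4);
\draw[blue,thick,->] (0,0) to[bend right=60] node[below]{$m_1$} (2.5,0);
\draw[blue,thick,->] (2.5,1.4) to[bend left=60] node[above]{$m_2$} (5,1.4);
\draw[blue,thick,->] (5,0) to[bend right=60] node[below]{$m_3$} (7.5,0);
\node[left] at (0,0.7) {$e_0$};
\node[left] at (2.5,0.7) {$e_1$};
\node[left] at (5,0.7) {$e_2$};
\node[right] at (7.5,0.7) {$e_3=e_0$};
\node at (1.1,0.7) {$b_1$};
\node at (3.6,0.7) {$b_2$};
\node at (6.25,0.7) {$b_3$};
\node at (1.25,-0.28) {$\ell_1$};
\node at (3.75,1.68) {$\ell_2$};
\node at (6.25,-0.28) {$\ell_3$};
\end{tikzpicture}
\caption{The band $A$ for $a=3$, cut along $e_0$ and laid flat. The arrows follow $\partial E$. The disc $E$ lands on the front along the solid arcs $e_j$, and on the back along the dashed ones.}
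\label{fig:band}
\end{figure}

Orient $E$ and each $b_j$ separately. The arcs $e_{j-1},m_j,e_j$ are consecutive on $\partial E$, and $e_{j-1},\ell_j,e_j$ are consecutive on $\partial b_j$. Hence $b_j$ matches $E$ along $e_{j-1}$ if and only if it does along $e_j$, and this happens exactly when the boundary orientations of $m_j$ and $\ell_j$ combine to an orientation of $\mu_j$. We then call $b_j$ and $\mu_j$ \emph{coherent}.

\begin{defn}
The orientations are \emph{admissible} if $b_1$ and $b_a$ match along $e_0$, and the \emph{inner} rectangles $b_2,\dots,b_{a-1}$ are coherent.
\end{defn}

Any orientations of $E$ and of the disc $b_1\cup_{e_0}b_a$ extend uniquely to admissible ones. Exactly one of $b_1,b_a$ is then coherent. Reversing the numbering if necessary, we assume that \emph{$b_a$ is the only rectangle that is not coherent}.

\begin{lemma}\label{lem:band}
Admissible orientations smooth $A\cup E$ to a cooriented branched surface with the following properties.
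\begin{enumerate}
\item If $b_j$ is coherent, then a smooth corner joins the positive faces of $b_j$ and $E$ along one of $e_{j-1},e_j$, and their negative faces along the other.
\item The two faces of $b_1$ and $b_a$ on which $E$ lands along $e_0$ are connected by a path in the horizontal boundary. This path passes over $b_1$ and $b_a$ only near $\ell_1\cup e_1\cup\ell_a$.
\item The boundary train track has exactly one cusp on each side of each $\mu_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $e_j$ lies on a coherent rectangle, so two of its three sheets match and the smoothing exists. Property (1) follows from \eqref{eq:faces}.

For (2), say that the two faces are positive. Start on the positive face of $b_a$ and follow $\ell_a$ to $e_{a-1}$. There $E$ lands on the negative face, by \eqref{eq:faces}, so we arrive at the corner between $b_a$ and $b_{a-1}$. These sheets match, because exactly one of them matches $E$. We thus pass to the positive face of $b_{a-1}$. By (1), we can continue to the positive face of $E$, and then to that of $b_1$.

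For (3), note that two branches leave $\mu_j$, one from each endpoint of $\ell_j$, and that they leave on opposite sides. There is one cusp at each endpoint. If $\mu_j$ is coherent, then it is smooth, and each cusp is on the same side as the departing branch. Otherwise each cusp lies between $m_j$ and $\ell_j$, on the side opposite to the departing branch.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $K$ and $D$ be as in Theorem~\ref{thm:main}, and let $M$ be the exterior of $K$.

\subsection{The $2$-complex $\Sigma$}
Give each twist rectangle the colour of the regions along its flanks. This divides $S^2$ into a green and a red subsurface, and both are connected because $\cG_g$ and $\cG_r$ are. Since $k$ disjoint circles cut $S^2$ into $k+1$ pieces, their common boundary is a single circle. It consists of the ends of the rectangles and the part of $D$ outside the rectangles.

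Identify $S^2$ with the unit sphere in $\R^3$ and this circle with the equator. The rectangles become disjoint strips in the two hemispheres with their ends on the equator, and we may take their cores to be vertical semicircles. In a rectangle of weight $a$, the two strands are the edges of a band $\beta$ with $a$ half-twists. Hence $K$ bounds the possibly non-orientable surface
\[
F=(\text{equatorial disc})\cup(\text{bands}).
\]
We call a band \emph{upper} or \emph{lower} according to its hemisphere.

The core of a band $\beta$ and a chord $\alpha$ of the equatorial disc bound a vertical half-disc $E$. Let $A$ be the union of $\beta$ and a thin strip around $\alpha$ in the equatorial disc. Then $(A,E)$ is a copy of the example of Section~\ref{sec:example}, and we use the notation of that section for each band. As $A$ does not twist along $\alpha$, the chord lies in one of the arcs $e_j$, which we take to be $e_0$. All other $e_j$, and all $\ell_j$, lie in $\beta$.

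Let $\Sigma\subset M$ be the union of $F$ and all the discs $E$. The discs of upper bands are pairwise disjoint, and so are those of lower bands. An upper and a lower arc $e_0$ may cross, but their discs land on opposite faces of the equatorial disc.

The exterior of $\Sigma$ in $M$ is a ball. Indeed, it is the complement in $S^3$ of a regular neighbourhood of $F\cup\bigcup E$. That neighbourhood is a thickened disc with one cancelling pair of handles for each band, so it is a ball, and Alexander's theorem applies.

\subsection{The branched surface $B$}
Cut $F$ along the arcs $e_1,\dots,e_{a-1}$ of all bands. The pieces are the inner rectangles and one disc $\Delta$, which contains the equatorial disc and the rectangles $b_1,b_a$ of every band. Orient $\Delta$ so that the upper face of the equatorial disc is positive. Any orientations of the discs $E$ now extend to admissible orientations on all bands, and these smooth $\Sigma$ to a cooriented branched surface $B$.

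\begin{lemma}\label{lem:two}
The discs $E$ can be oriented so that two coherent meridians, belonging to different bands, have opposite orientations.
\end{lemma}

\begin{proof}
Take an inner rectangle of a band of weight at least $3$. Its meridian is coherent for either orientation of the disc $E$ of that band, and is reversed when $E$ is reversed. There is a second band, and it has a coherent meridian because its weight is at least $2$. The latter meridian is unaffected by the reversal.
\end{proof}

Fix such orientations, and call these two meridians $\mu^+$ and $\mu^-$.

\begin{lemma}\label{lem:ball}
The exterior of $N_B$ is a product ball.
\end{lemma}

\begin{proof}
The train track $\partial B$ consists of the meridians $\mu_j$ of all bands and the remaining arcs of $\partial F$, which we call \emph{connecting arcs}. Since $\partial F$ is a longitude, each annulus between consecutive meridians is crossed by exactly one connecting arc. The regions of $\partial M\setminus\partial B$ are therefore discs, and they are bigons by Lemma~\ref{lem:band}(3).

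It remains to show that $R_+$ and $R_-$ are connected. By Lemma~\ref{lem:band}(1), the positive face of each inner rectangle is joined to that of its disc $E$, and the latter is joined to the positive face of $b_1\subset\Delta$. The positive face of $\Delta$ is interrupted only by the disjoint arcs $e_0$ of upper bands. Lemma~\ref{lem:band}(2) connects the two sides of each such arc, by a path that misses the arcs of all other bands. Hence $R_+$ is connected. The same argument, with lower bands, applies to $R_-$.
\end{proof}

\subsection{The foliation}
We build $N_B$ out of horizontally foliated boxes. Over each disc $E$ and each inner rectangle, take the product with $[0,1]$. Over $\Delta$, take the stepped box
\[
\{(p,z)\in\Delta\times\R:\ -h_-(p)\leq z\leq h_+(p)\},
\]
foliated by the levels of $z$. Here $h_+$ is positive, is locally constant off the upper arcs $e_0$, and increases by $2$ as we cross such an arc towards its large sheet. It exists because each arc separates the disc $\Delta$. The function $h_-$ is defined in the same way from the lower arcs. Along each $e_0$, glue $E\times[0,1]$ by a translation to the outer half of the step. The inner half is vertical boundary.

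The remaining arcs $e_j$, $0<j<a$, meet no other arc of the branch locus. Along each of them, glue the fibres of the two small sheets into the fibre of the large sheet by \emph{any} increasing smooth embeddings onto disjoint subintervals at the appropriate ends. We call these the \emph{free} gluing maps. All choices are isotopic, so each gives a smooth foliation of $N_B$, transverse to the fibres and tangent to $R_\pm$. By Lemmas~\ref{lem:fill} and~\ref{lem:ball}, it extends to a smooth cooriented taut foliation $\cF$ of $M$.

\begin{prop}\label{prop:balanced}
The free gluing maps can be chosen so that $\partial\cF$ is hyperbolic and balanced, and its closed leaves are meridians.
\end{prop}

\begin{proof}
Let $\mu_j=m_j\cup\ell_j$ be coherent, and identify the fibres over $m_j$ and over $\ell_j$ with $[0,1]$. Since $E$ and $b_j$ match, at each endpoint of $\ell_j$ one of these two fibres is glued into the other. By Lemma~\ref{lem:band}(1), one gluing identifies the top ends and the other identifies the bottom ends. Their graphs are two increasing arcs in $[0,1]^2$. One runs from $(1,1)$ to an interior point of the left or bottom side, and the other from $(0,0)$ to an interior point of the right or top side. In particular, they can meet only in the open square.

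The closed leaves of $\partial\cF$ lying over $\mu_j$ correspond to the intersection points of these graphs. They are oriented like $\mu_j$, and the holonomy has derivative different from $1$ exactly when the intersection is transverse. At least one of the two gluing maps is free, since $e_{j-1}\neq e_j$. Neither of them belongs to the pair of any other meridian, since they involve only $E$ and $b_j$.

The graph of a free map can be made to pass through any point of the open square. So we first choose the maps for $\mu^+$ and $\mu^-$, which lie in different bands, so that each of these two pairs of graphs has a transverse intersection. We then choose the other free maps, and perturb so that the graphs of every coherent meridian are transverse. There are now finitely many closed leaves over the coherent meridians, with at least one over each of $\mu^\pm$.

We claim that $\partial\cF$ has no other closed leaves. A fibre over a connecting arc closes up, across the adjacent bigon, to a meridian transverse to $\partial\cF$. This transversal meets every leaf that passes over the connecting arc or enters the bigon. Every closed leaf is a meridian, because one of them is. It thus has algebraic intersection zero with each of these transversals, and so is disjoint from them. It therefore lies over a single $\mu_j$, which must be coherent. This proves the claim, and $\partial\cF$ is hyperbolic.

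Let $n_\pm$ be the number of closed leaves oriented like $\mu^\pm$. The total number is even, so $n_+-n_-$ is even. Suppose that $n_+<n_-$. Near an intersection point of the graphs of $\mu^+$, modify a free one so that it crosses the other transversely three times instead of once. This increases $n_+$ by $2$ and does not change $n_-$. Repeating this move, or the same move on $\mu^-$ if $n_-<n_+$, we reach $n_+=n_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:balanced} and~\ref{prop:collar}, $K$ is persistently foliar. For a rational slope, cap off the boundary leaves with meridian discs of the surgery solid torus. Every leaf of the resulting coorientable foliation still meets a closed transversal.
\end{proof}

\end{document}
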